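\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathrm{G}_2}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\tdiv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\phir}{\overline{\varphi}}
\newcommand{\Tr}{\overline{T}}
\newcommand{\hk}{\mathbin{\lrcorner}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
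\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Conical shrinking solitons and type I singularities \\ for the isometric flow of $\G$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the isometric flow of $\G$-structures forms type I singularities on every compact $7$-manifold with a $\G$-structure, for every metric and in every homotopy class of compatible $\G$-structures. The singular set can be any nonempty finite set. The shrinking solitons found by Ivey--Karigiannis have unbounded torsion, and so cannot model these singularities. We construct a new shrinking soliton on the Euclidean $\R^7$ whose torsion decays like the inverse of the distance, which is the fastest possible rate. It comes from an equivariant eigenvalue optimization problem in Gaussian space. We then show that every such soliton is a blow-up limit of the flow on every compact background.
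\end{abstract}

\tableofcontents

\section{Introduction}

A $\G$-structure $\varphi$ on a $7$-manifold $M$ determines a metric $g$, a $4$-form $\psi=\star\varphi$, and a torsion tensor $T$. Among the $\G$-structures with a given metric, the $L^2$ norm of the torsion is decreased by the \emph{isometric flow}
\begin{equation}\label{eq:IF}
\partial_t\varphi=(\tdiv T)\hk\psi .
\end{equation}
The analytic foundations of this flow are due to Grigorian~\cite{G} and Dwivedi--Gianniotis--Karigiannis~\cite{DGK}. A singularity at a finite time $\tau$ is of \emph{type I} if $(\tau-t)\max_M|T|^2$ stays bounded. By~\cite[Theorem 5.20]{DGK}, the blow-up limits at such a singularity are shrinking solitons on the Euclidean $\R^7$. Here a \emph{soliton} is a triple $(\varphi,Y,c)$ satisfying
\begin{equation}\label{eq:soliton}
\cL_Yg=2cg,\qquad \tdiv T=-\tfrac12\curl_\varphi Y+Y\hk T,
\end{equation}
and it is \emph{shrinking} if $c>0$. Whether type I singularities occur was left open in~\cite[Remark 5.21]{DGK}. Fadel--Loubeau--Moreno--S\'a Earp~\cite[Example 2.17]{FLMS} later produced a finite-time singularity, by an argument which does not determine its type.

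Ivey--Karigiannis~\cite{IK} proved that $\R^7$ carries radially symmetric shrinking solitons, and offered this as evidence for type I singularities. They also showed, using work of Bizo\'n--Wasserman~\cite{BW}, that these solitons have $|T|\to\infty$ at infinity. A type I blow-up limit has bounded torsion, so none of them is such a limit.

On $\R^7$ the isometric flow is equivalent to the harmonic map heat flow into $S^7$. For that flow Fan~\cite{Fan} found corotational shrinkers $\R^d\to S^d$ when $3\le d\le6$, and Gastel~\cite{Gas} treated more general equivariant ODE reductions. Angerer--Kistner--Sch\"orkhuber~\cite{AKS} recently proved stability results for Fan's shrinkers under corotational perturbations. In dimension seven no corotational shrinker has a limit at infinity~\cite{BW}. Extending Fan's examples trivially to $\R^d\times\R^{7-d}$ gives isometric solitons with bounded torsion, but the torsion does not decay, and the associated flows become singular along a whole linear subspace.

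We settle the existence question for type I singularities, with no assumption on symmetry, curvature, or torsion. Our results are as follows.
\begin{enumerate}[(i)]
\item For every $c>0$ there is a shrinking soliton on the Euclidean $\R^7$ with $T\not\equiv0$ and $|\nabla^kT|\le C_k(1+|z|)^{-1-k}$ for all $k$. Its vector field is $Y=cz$, and no nontrivial soliton with this vector field has $|T|=o(|z|^{-1})$. (See Theorem~\ref{thm:soliton}.)
\item Let $\phir$ be any $\G$-structure on a compact $M^7$, and let $\Sigma\subset M$ be finite and nonempty. One can deform $\phir$ isometrically, in an arbitrarily small neighbourhood of $\Sigma$, so that the flow has a type I singularity with singular set $\Sigma$. The blow-up limit can be any nontrivial soliton with $Y=\frac12z$ and $|T|=O(|z|^{-1})$. (See Theorem~\ref{thm:typeI}.)
\item Initial data leading to type I singularities are dense in every isometry class in the $W^{1,q}$ topology for $q<7$. This range of $q$ is optimal. (See Corollary~\ref{cor:dense} and Remark~\ref{rmk:sharp}.)
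\end{enumerate}

For (i) we maximize the mass of a potential in Gaussian space under spectral constraints. On closed manifolds, this way of producing harmonic maps was developed in higher dimensions by Karpukhin--Stern~\cite{KS} and Vinokurov~\cite{V}. Three difficulties arise here. The target sphere could have dimension greater than seven, maximizers in dimension seven can be singular~\cite{V}, and a smooth maximizer could have a cylindrical end. We impose an $\SO(3)\times\SO(4)$ symmetry which lets us exclude all three.

Statement (ii) is analogous to theorems of Stolarski~\cite{St} for the Ricci flow and Lee--Zhao~\cite{LZ} for the mean curvature flow. They use a topological argument, whereas we use a contraction mapping, and our manifold and metric are prescribed in advance.

\begin{rmk}
We do not claim that our singularities are stable, and we do not determine the type of the particular singularity in~\cite{FLMS}.
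\end{rmk}

\textbf{Notation.} Compact manifolds have no boundary. The Laplacian $\Delta$ is the trace of the second covariant derivative. Points of $\R^7$ are denoted by $z$, as is the position vector field. We write $\la z\ra=(1+|z|^2)^{1/2}$ and $\partial_Z=Z\cdot\nabla$. Repeated indices are summed.

\section{Preliminaries}

In this section we rewrite the flow as a heat flow of unit sections, and collect the facts about self-similar solutions that are needed later.

\subsection{The isometric flow as a flow of unit sections}

Fix a $\G$-structure $\phir$, with $4$-form $\overline\psi$, cross product $\times$, and torsion $\Tr$. Let $E=\R\oplus TM$. By Bryant's formula~\cite[Equation (2.16)]{DGK}, each unit section $\sigma=(f,X)$ of $E$ defines an isometric $\G$-structure
$$\varphi_\sigma=(f^2-|X|^2)\phir-2fX\hk\overline\psi+2X^\flat\wedge(X\hk\phir).$$
On $\R^7$ every isometric $\G$-structure has this form. In an orthonormal frame, write $\Tr_p=e_p\hk\Tr$, and define a metric connection on $E$ by
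$$D_p(f,X)=\big(\nabla_pf+\tfrac12\la\Tr_p,X\ra,\ \nabla_pX-\tfrac12f\Tr_p+\tfrac12X\times\Tr_p\big).$$
The next lemma is Grigorian's description of the flow~\cite{G}, in the conventions of~\cite{DGK}.

\begin{lemma}\label{lemma:dictionary}
The torsion of $\varphi_\sigma$ satisfies $|T|=2|D\sigma|$. The family $\varphi_{\sigma(t)}$ solves~\eqref{eq:IF} if and only if
\begin{equation}\label{eq:heat}
\partial_t\sigma=\Delta\sigma+|D\sigma|^2\sigma,\qquad\text{where }\Delta=D_pD_p.
\end{equation}
On the standard $\R^7$, the triple $(\varphi_\sigma,cz,c)$ is a soliton if and only if $\Delta\sigma+|\nabla\sigma|^2\sigma=c\,\partial_z\sigma$.
\end{lemma}
\begin{proof}
Define $J\colon E\to TM$ by $J(\alpha,A)=X\times A+\alpha X-fA$. Its adjoint is $J^*Z=(\la X,Z\ra,-fZ-X\times Z)$. The identity $X\times(X\times Z)=\la X,Z\ra X-|X|^2Z$ gives $JJ^*=\mathrm{id}$. Since $J\sigma=0$, the map $J^*J$ is the orthogonal projection onto $\sigma^\perp$. The torsion formula~\cite[Lemma 2.9]{DGK} becomes
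$$T_p=(f^2-|X|^2)\Tr_p+2\la\Tr_p,X\ra X+2f\,\Tr_p\times X+2J(\nabla_pf,\nabla_pX)=2JD_p\sigma .$$
By the pointwise computation in~\cite[Proposition 2.8]{DGK}, a variation $\dot\varphi=Z\hk\psi$ corresponds to $\dot\sigma=\frac12J^*Z$. For compactly supported $Z$, the first variation of $\frac12\int|T|^2$ is $-\int\la\tdiv T,Z\ra$ by~\cite[Section 2.2]{DGK}. That of $2\int|D\sigma|^2$ is $-2\int\la J\Delta\sigma,Z\ra$. Hence $\tdiv T=2J\Delta\sigma$. Both equivalences follow, because $J^*J\Delta\sigma=\Delta\sigma+|D\sigma|^2\sigma$ and $\curl_\varphi z=0$.
\end{proof}

\subsection{Shrinkers and Gaussian space}

Let $\Gamma_{b,\kappa}(z)=(4\pi\kappa)^{-7/2}e^{-|z-b|^2/4\kappa}$, and let $\mu$ be the probability measure $\Gamma_{0,1}\,dz$. Put
$$\tdiv_\mu Z=\tdiv Z-\tfrac12z\cdot Z,\qquad \Delta_\mu=\tdiv_\mu\nabla,\qquad \cE(U)=\int|\nabla U|^2d\mu.$$
The spaces $L^2$ and $H^1$ are taken with respect to $\mu$. We use the standard facts that $H^1\subset L^2$ is compact and that
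\begin{equation}\label{eq:gauss}
\int\Big(h-\int h\,d\mu\Big)^2d\mu\le2\,\cE(h),\qquad \int|z|^2h^2\,d\mu\le16\,\cE(h)+28\int h^2\,d\mu .
\end{equation}

A \emph{shrinker} is a smooth map $U\colon\R^7\to S^7$ satisfying
\begin{equation}\label{eq:shrinker}
\Delta_\mu U+|\nabla U|^2U=0 .
\end{equation}
Shrinkers correspond to solitons with $Y=\frac12z$, and $U(\sqrt{2c}\,z)$ gives a soliton with any $c>0$. For sphere-valued maps in $H^1$, the weak form of~\eqref{eq:shrinker} is equivalent to
\begin{equation}\label{eq:wedge}
\tdiv_\mu(U\wedge\nabla U)=0 ,
\end{equation}
and this form passes to weak limits (see Chen~\cite{Chen}).

We call a shrinker \emph{conical} if it is nonconstant and $|z||\nabla U|$ is bounded. Associated to a shrinker is the solution $u(z,t)=U(z/\sqrt{-t})$ of~\eqref{eq:heat} for $t<0$. We set $\rho=(|z|^2-t)^{1/2}$.

\begin{lemma}\label{lemma:conical}
If $U$ is a conical shrinker, then $u$ extends smoothly to $(\R^7\times(-\infty,0])\setminus\{(0,0)\}$, and $|\nabla^ku|\le C_k\rho^{-k}$. Moreover, $\limsup_{|z|\to\infty}|z||\nabla U|>0$.
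\end{lemma}
\begin{proof}
We have $|\nabla u|\le C/\rho$, so the first statement follows from interior parabolic estimates. If $|z||\nabla U|\to0$, then $u(\cdot,0)$ is a constant $e$, and $w=u-e$ satisfies $|\partial_tw-\Delta w|\le C|\nabla w|$ for $|z|\ge1$. By Escauriaza--Seregin--\v Sver\'ak~\cite{ESS}, a bounded solution of such an inequality outside a ball which vanishes at the final time vanishes identically. Then $U$ is constant by unique continuation, a contradiction.
\end{proof}

The next lemma contains Struwe's monotonicity formula~\cite{Str} for self-similar solutions. Its use to bound $\Theta$ follows Colding--Minicozzi~\cite{CM}.

\begin{lemma}\label{lemma:mono}
Let $U$ be a shrinker with $\int|\nabla U|^2e^{-\delta|z|^2}dz<\infty$ for all $\delta>0$. Define $\Theta(b,\kappa)=\kappa\int|\nabla U|^2\Gamma_{b,\kappa}\,dz$ and $Y=z-(z-b)/\kappa$. Then every polynomial vector field $Z$ satisfies
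\begin{equation}\label{eq:stress}
\int\Big[|\nabla U|^2\Big(\tdiv Z-\frac{(z-b)\cdot Z}{2\kappa}\Big)-2\partial_iZ_j\la\partial_iU,\partial_jU\ra\Big]\Gamma_{b,\kappa}\,dz=\int\la\partial_YU,\partial_ZU\ra\Gamma_{b,\kappa}\,dz .
\end{equation}
For fixed $b$ and $t\in\R$, the function $\Theta(Rb,1+R^2t)$ is nonincreasing in $R\ge0$ while $1+R^2t>0$. In particular $\Theta\le\cE(U)$ everywhere. Finally,
\begin{equation}\label{eq:ray}
\frac{d}{dR}\Theta(Rb,1)=-R\int|\partial_bU|^2\,\Gamma_{Rb,1}\,dz .
\end{equation}
\end{lemma}
\begin{proof}
Write~\eqref{eq:shrinker} as $\Delta U-\frac1{2\kappa}\partial_{z-b}U+|\nabla U|^2U=\frac12\partial_YU$. Pairing with $2\Gamma_{b,\kappa}\partial_ZU$ and integrating by parts gives~\eqref{eq:stress} for compactly supported $Z$. Only first derivatives of $U$ appear, so the hypothesis allows polynomial $Z$. Taking $Z=\kappa Y=(\kappa-1)(z-b)+\kappa b$ yields
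$$-2(\kappa-1)\partial_\kappa\Theta-b\cdot\nabla_b\Theta=\kappa\int|\partial_YU|^2\Gamma_{b,\kappa}\,dz .$$
At the point $(Rb,1+R^2t)$, the left side equals $-R\frac d{dR}\Theta(Rb,1+R^2t)$. The remaining claims follow.
\end{proof}

\section{A conical shrinking soliton on Euclidean $\R^7$}

In this section we construct a conical shrinker. Integrals with no measure indicated are with respect to $\mu$. Write $z=(x,y)\in\R^3\times\R^4$, and let $r=|x|$, $\hat x=x/r$, and $G=\SO(3)\times\SO(4)$. Let $\cH\subset H^1$ be the space of $G$-invariant functions. We seek a map of the form
\begin{equation}\label{eq:ansatz}
U=(a\hat x,v)\colon\R^7\to S^5\subset\R^3\oplus\R^3,\qquad a\in\cH,\quad v\in\cH^3,
\end{equation}
where $S^5$ is regarded as a great sphere in $S^7$. Hardy's inequality in $\R^3$ gives $\int r^{-2}h^2\le C\|h\|_{H^1}^2$, so such maps lie in $H^1$. We also note that $\int2r^{-2}=1$.

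\subsection{Existence of a weak solution}

For an invariant integrable function $V\ge0$, define
$$Q_V(h)=\int\big(|\nabla h|^2-V|h|^2\big),\qquad Q_V'(h)=Q_V(h\hat x)=Q_V(h)+\int2r^{-2}h^2,$$
and let $\cH_V=\{h\in\cH:\int Vh=0\}$. We say that $V$ is \emph{admissible} if
\begin{equation}\label{eq:adm}
Q_V'\ge0\ \text{ on }\cH\qquad\text{and}\qquad Q_V\ge0\ \text{ on }\cH_V .
\end{equation}
The first condition makes both forms continuous on $\cH$, and taking $h=1$ gives $\int V\le1$. The second is equivalent to
\begin{equation}\label{eq:adm2}
\inf_{k\in\R}\int V(h-k)^2\le\int|\nabla h|^2\qquad\text{for all }h\in\cH .
\end{equation}
For $V\not\equiv0$ the infimum equals $\int Vh^2-(\int Vh)^2/\int V$. By~\eqref{eq:gauss}, the constant $\frac12$ is admissible.

For admissible $V$, let $\cK_1\subset\cH$ and $\cK_0\subset\cH_V$ be the null spaces of the two forms in~\eqref{eq:adm}. Elements of $\cH_V$ are $Q_V$-orthogonal to the constants. Averaging test functions over $G$ therefore shows that
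\begin{equation}\label{eq:null}
\Delta_\mu w+Vw=0\ \text{ weakly, if $w\in\cK_0$, or if $w=a\hat x$ with $a\in\cK_1$.}
\end{equation}

We want to maximize $\int V$ over admissible $V$. We first solve a regularized problem.

\begin{prop}\label{prop:GL}
For each $K\ge1$ there are an admissible $V$ with $\int V\ge\frac12$, and a smooth map $w=(a\hat x,v)$ with $a\in\cH$ and $v\in\cH^3$, such that
$$|w|\le1,\qquad V=K(1-|w|^2),\qquad\Delta_\mu w+Vw=0 .$$
\end{prop}
\begin{proof}
The admissible potentials with $0\le V\le K$ form a weak-$*$ compact set. Let $V$ minimize $\|V-K\|_{L^2}$ on this set. Comparison with $\frac12$ gives $\int(K-V)\le\|V-K\|_{L^2}\le K-\frac12$, so $\int V\ge\frac12$.

\emph{Step 1: the null spaces.} Since $V$ is bounded, each form in~\eqref{eq:adm} is a compact perturbation of a coercive form. Thus $\cK_0$ and $\cK_1$ are finite-dimensional, and the forms are coercive on closed complements of them. Every nonzero $h\in\cK_0\cup\cK_1$ has $\int Vh^2>0$, because neither a nonzero $h\in\cH_V$ nor a nonzero $h\hat x$ is constant.

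If $a\in\cK_1$, then $|a|\in\cK_1$. By the Harnack inequality, $a$ is either zero or has a strict sign on $\{r>0\}$. Hence $\dim\cK_1\le1$. Let $m=\dim\cK_0$, and let $\mathcal C$ be the convex cone of finite sums of squares of elements of $\cK_0\cup\cK_1$. By diagonalizing, each element of $\mathcal C$ can be written as $K|w|^2$, where $w=(a\hat x,v)$ with $a\in\cK_1$ and $v\in\cK_0^m$.

\emph{Step 2: the Euler--Lagrange equation.} The function
$$\Phi\mapsto\int\big(\tfrac12(K-\Phi)_+^2+V\Phi\big)$$
attains its minimum on $\mathcal C$ at some $\Phi=K|w|^2$, since it is continuous and coercive in $w$. Put $\widetilde V=(K-\Phi)_+$. Varying $\Phi$ by adding a square, and by scaling, gives
\begin{equation}\label{eq:KKT}
\int(V-\widetilde V)h^2\ge0\quad\text{for }h\in\cK_0\cup\cK_1,\qquad\int(V-\widetilde V)\Phi=0 .
\end{equation}
Fix $\delta\in(0,1)$ and let $V_t=(1-t)V+t(1-\delta)\widetilde V$, which takes values in $[0,K]$ for $0\le t\le1$. We have
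$$Q_{V_t}(h)=Q_V(h)+t\int\big((1-\delta)(V-\widetilde V)+\delta V\big)h^2,$$
and the last integral is positive definite on $\cK_0$ and on $\cK_1$. By Step 1, for small $t>0$ we get $Q'_{V_t}\ge0$ on $\cH$ and $Q_{V_t}\ge0$ on $\cH_V$. Since $\cH=\R\oplus\cH_V$, the potential $V_t$ satisfies~\eqref{eq:adm2}, so it is admissible.

The minimality of $V$ now gives $\int(K-V)(\widetilde V-V)\le0$, after letting $\delta\to0$. Also $(K-\Phi-\widetilde V)(V-\widetilde V)\le0$ pointwise, so~\eqref{eq:KKT} gives $\int(K-\widetilde V)(V-\widetilde V)\le0$. The sum of these two inequalities is $\int(V-\widetilde V)^2\le0$. Therefore $V=K(1-|w|^2)_+$.

By~\eqref{eq:null} we have $\Delta_\mu w+Vw=0$. Testing with $(1-|w|^{-1})_+w$ shows that $(|w|-1)_+$ is constant. This constant is zero because $V\not\equiv0$. Thus $V=K(1-|w|^2)$, and $w$ and $V$ are smooth by elliptic regularity.

\emph{Step 3: the bound $m\le3$.} We use Cheng's nodal argument~\cite{Cheng}. As functions of $(|x|,|y|)$ in the open quadrant, the elements of $\cK_0$ solve a linear equation with smooth coefficients whose principal part is the planar Laplacian. Suppose $m\ge4$. Then some nonzero $h\in\cK_0$ vanishes together with its gradient at a chosen point of the quadrant. By unique continuation it vanishes there to finite order, and its leading Taylor term is a harmonic polynomial of degree at least two.

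Hence there are four short segments leaving that point on which $h$ has signs $+,-,+,-$ in cyclic order. By the Jordan curve theorem, $\{h>0\}$ and $\{h<0\}$ cannot both be connected. So $h$ has at least three nodal domains. Let $h_1,h_2$ be its restrictions to two of them, extended by zero. These lie in $\cH$, as the sets $\{x=0\}$ and $\{y=0\}$ have zero capacity. They satisfy $Q_V(h_i)=Q_V(h,h_i)=0$ and $Q_V(h_1,h_2)=0$. Some nontrivial combination lies in $\cH_V$, and hence in $\cK_0$. It vanishes on the third nodal domain, which contradicts unique continuation.

Thus $m\le3$, and we add zero components to $v$ if necessary.
\end{proof}

\begin{prop}\label{prop:weak}
There is a weak solution $U$ of~\eqref{eq:shrinker} of the form~\eqref{eq:ansatz} such that $V=|\nabla U|^2$ is admissible and $\frac12\le\cE(U)\le1$.
\end{prop}
\begin{proof}
Let $V_K$ and $w_K=(a_K\hat x,v_K)$ be given by Proposition~\ref{prop:GL}. Then
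$$\cE(w_K)=\int V_K|w_K|^2\le\int V_K\le1,\qquad\int(1-|w_K|^2)\le\frac1K .$$
Along a sequence $K\to\infty$, the maps $w_K$ converge weakly in $H^1$ and almost everywhere to some $U=(a\hat x,v)$ with $|U|=1$. Each $w_K$ satisfies~\eqref{eq:wedge}, so $U$ is a weak solution.

Since $w_K$ is in the kernel of $Q_{V_K}$, and $Q'_{V_K}\ge0$, we have
$$\cE(U)-\int V_K=Q_{V_K}(U)=Q_{V_K}(U-w_K)\ge-\int2r^{-2}|v-v_K|^2 .$$
The right side tends to zero by dominated convergence. Together with $\cE(U)\le\liminf\cE(w_K)$, this shows that both $\cE(w_K)$ and $\int V_K$ tend to $\cE(U)$. Hence $\frac12\le\cE(U)\le1$, the convergence is strong in $H^1$, and $\int V_K(1-|w_K|^2)\to0$. For any bounded function $h$ with bounded gradient, it follows that
$$\int V_Kh=\int V_K|w_K|^2h+o(1)=\int\big(|\nabla w_K|^2h+\la w_K,\partial_iw_K\ra\partial_ih\big)+o(1)\longrightarrow\int Vh .$$
Thus $Q'_V\ge0$ and~\eqref{eq:adm2} hold for smooth compactly supported invariant functions. They hold on $\cH$ by density.
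\end{proof}

For the rest of this section, $U$ and $V=|\nabla U|^2$ are as in Proposition~\ref{prop:weak}.

\subsection{Regularity}

The passage from a spectral index bound to local stability and local minimality is taken from~\cite{KS,V}. The Bochner argument below goes back to Schoen--Uhlenbeck~\cite{SU84}. The symmetry is what lets it work in dimension seven.

\begin{prop}\label{prop:smooth}
The map $U$ is smooth.
\end{prop}
\begin{proof}
We first show that each $G$-orbit has an invariant neighbourhood $\Omega$ such that
\begin{equation}\label{eq:locstable}
Q_V(h)\ge0\qquad\text{for all }h\in H^1_0(\Omega).
\end{equation}
Consider invariant Lipschitz functions $h$ with compact support. If none has $Q_V(h)<0$, take any $\Omega$. Otherwise fix one that does. Orbits have codimension at least two, so after a logarithmic cutoff we may assume that $h$ vanishes on an invariant neighbourhood $\Omega$ of the given orbit. There can be no such function $h'$ with $Q_V(h')<0$ supported in $\Omega$, since a nontrivial combination of $h$ and $h'$ would then violate~\eqref{eq:adm}.

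A general $h\in C_c^\infty(\Omega)$ can be replaced by $(\int_G|h(gz)|^2dg)^{1/2}$, which does not increase $Q_V$. Then~\eqref{eq:locstable} follows by Fatou's lemma.

If $\widetilde U$ is sphere-valued and $\widetilde U-U\in H^1_0(\Omega)$, then the equation for $U$ gives
$$\cE(\widetilde U)-\cE(U)=Q_V(\widetilde U)-Q_V(U)=Q_V(\widetilde U-U)\ge0 .$$
Thus $U$ is locally energy minimizing for the smooth metric $e^{-|z|^2/10}dz^2$.

We now use the regularity theory and dimension reduction of Schoen--Uhlenbeck~\cite{SU82}. By a \emph{$k$-cone} we mean a nonconstant harmonic map $\R^k\times\R^{7-k}\to S^5$ which is independent of the second factor, and is smooth and homogeneous of degree zero on $\R^k\setminus\{0\}$. The theory gives the following alternative. Either a $k$-cone with $3\le k\le6$ is an iterated tangent map of $U$, or the singular set of $U$ is discrete and each singular point has a $7$-cone as a tangent map. In the second case, the only possible singular point is the origin, by $G$-invariance.

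Suppose that $U$ is not smooth, and let $\phi\colon S^{k-1}\to S^5$ be the link of the resulting cone. Put $e=|d\phi|^2$, and let $d$ be the maximal rank of $d\phi$. Inequality~\eqref{eq:locstable} passes to the cone, with Lebesgue measure in place of $\mu$. Separating variables and using the sharp constant in Hardy's inequality, we get
\begin{equation}\label{eq:link}
\int_{S^{k-1}}e\,h^2\le\int_{S^{k-1}}\Big(|\nabla h|^2+\frac{(k-2)^2}{4}h^2\Big)
\end{equation}
for Lipschitz $h$, with the round measure. The Bochner formula gives
$$\tfrac12\Delta e=|\nabla d\phi|^2+(k-2)e-e^2+|\phi^*g_{S^5}|^2\ge|\nabla\sqrt e|^2+(k-2)e-\big(1-\tfrac1d\big)e^2 .$$
Integrating this and applying~\eqref{eq:link} with $h=\sqrt e$, we obtain
$$1\le\Big(1-\frac1d\Big)\frac{k-2}{4}.$$
This is false for $k\le6$. If $k=7$, then $\phi$ comes from a tangent map at the origin, so it is constant on the three-dimensional $\SO(4)$-orbits in $S^6$. Then $d\le3$, and the right side is at most $\frac56$, which is again a contradiction.
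\end{proof}

\subsection{Asymptotic behaviour of the torsion}

Applying $Q'_V\ge0$ to $h=e^{\beta|z|^2/8}$ for $0<\beta<1$ shows that $U$ satisfies the hypothesis of Lemma~\ref{lemma:mono}. The next lemma will exclude cylindrical ends. It uses a balancing argument in the spirit of Hersch~\cite{H}.

\begin{lemma}\label{lemma:cylinder}
Let $W=(\alpha(r)\hat x,\nu(r))\in H^1$ be an $S^5$-valued weak solution of~\eqref{eq:shrinker} which depends only on $x$. If $\cE(W(\lambda\,\cdot))\le\cE(U)$ for all $\lambda>0$, then $\alpha\equiv0$.
\end{lemma}
\begin{proof}
By~\eqref{eq:wedge}, the quantity $r^2e^{-r^2/4}\,\nu\wedge\nu'$ is constant. It is zero because $\int_0^1r^2|\nu'|^2dr<\infty$. If $\nu$ has no zero in $(0,\infty)$, it therefore has constant direction. Integrating its equation gives $\int|\nabla W|^2|\nu|=0$, so $W$ is constant and $\alpha\equiv0$. We assume from now on that $\nu(r_0)=0$ for some $r_0>0$, and derive a contradiction.

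\emph{Step 1: $V$ depends only on $x$.} Put $\tilde\nu=\operatorname{sgn}(r_0-r)|\nu|$ and $w_\lambda=(\alpha(\lambda r)\hat x,\tilde\nu(\lambda r))$. These maps take values in $S^3$ and satisfy $\cE(w_\lambda)\le\cE(U)$. We claim that there is a map $w=(a_*(r)\hat x,v_*(r))$ into $S^3$ with
$$\cE(w)\le\cE(U),\qquad\int Vv_*=0 .$$
The function $\beta(\lambda)=\int V\tilde\nu(\lambda r)$ is continuous. If it has a zero $\lambda$, take $w=w_\lambda$. If $\beta>0$ everywhere, let $w$ be a weak and almost everywhere limit of $w_\lambda$ along a sequence $\lambda\to\infty$. Then $v_*\le0$ and $\int Vv_*\ge0$, so the integral vanishes. If $\beta<0$ everywhere, let $\lambda\to0$ instead. This proves the claim.

Since $|w|=1$ and $\int V=\cE(U)$, we have
$$Q'_V(a_*)+Q_V(v_*)=\cE(w)-\cE(U)\le0 .$$
Both terms on the left are nonnegative by admissibility, so both vanish. By~\eqref{eq:null}, $\Delta_\mu w+Vw=0$. Hence $w$ is smooth and $V=|\nabla w|^2$.

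\emph{Step 2: $V$ is not admissible.} Write $w=(\sin\theta\,\hat x,\cos\theta)$ with $\theta(r)$ smooth on $[0,\infty)$. The function $\theta$ is nonconstant, because $\sin\theta(0)=0$ and $V\not\equiv0$. We have
$$r^2\Delta_\mu\theta=\sin2\theta,\qquad V=(\theta')^2+2r^{-2}\sin^2\theta .$$
Applying $r\partial_r$ to the first equation shows that $\xi=r\theta'$ satisfies $\Delta_\mu\xi=\xi+2r^{-2}\cos(2\theta)\,\xi$. Thus
$$\Delta_\mu\xi+V\xi=\big(1+(\theta')^2+2r^{-2}\cos^2\theta\big)\xi .$$
Let $\chi(r)$ be a cutoff function equal to one on a large interval $[0,R]$, with $|\chi'|\le1/R$. Then
$$Q_V(\chi\xi)+\int\chi^2\xi^2\le-\int(\theta')^2\chi^2\xi^2+\int(\chi')^2\xi^2 .$$
Since $\int\xi^2\le\int r^2V<\infty$, the right side is negative for large $R$.

The function $H=|y|^2-8$ satisfies $\Delta_\mu H=-H$, so $\int H=0$ and $\int|\nabla H|^2=\int H^2$. As $V$ depends only on $x$, the product $h=\chi\xi H$ lies in $\cH_V$, and
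$$Q_V(h)=\Big(Q_V(\chi\xi)+\int\chi^2\xi^2\Big)\int H^2<0 .$$
This contradicts~\eqref{eq:adm}.
\end{proof}

\begin{lemma}\label{lemma:density}
For every unit vector $b\in\R^7$ we have $\lim_{R\to\infty}\Theta(Rb,1)=0$.
\end{lemma}
\begin{proof}
By~\eqref{eq:ray} there is a sequence $R_j\to\infty$ for which the translates $W_j=U(\cdot+R_jb)$ satisfy
\begin{equation}\label{eq:translates}
\Delta_\mu W_j+|\nabla W_j|^2W_j=\tfrac12R_j\partial_bW_j\longrightarrow0\quad\text{in }L^2 .
\end{equation}
By monotonicity it suffices to show that $\cE(W_j)\to0$ along a subsequence. The bound $\Theta(R_jb,2)\le1$ gives
\begin{equation}\label{eq:moments}
\int\la z\ra^8|\nabla W_j|^2\le C .
\end{equation}
For $A$ in the Lie algebra of $G$, the derivative $\partial_{Az}U$ is bounded, by equivariance. Hence $R_j|\partial_{Ab}W_j|\le C(1+|z||\nabla W_j|)$.

Let $P$ be the subspace orthogonal to $b$ and to all the vectors $Ab$. We have shown that the derivatives of $W_j$ along $P^\perp$ tend to zero in $L^2$. There are three possibilities for $k=\dim P$:
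\begin{enumerate}[(a)]
\item Both components of $b\in\R^3\times\R^4$ are nonzero, and $k=1$.
\item $b\in\R^3\times\{0\}$, so $P=\{0\}\times\R^4$ and $k=4$.
\item $b\in\{0\}\times\R^4$, so $P=\R^3\times\{0\}$ and $k=3$.
\end{enumerate}
Let $\zeta$ be the projection of $z$ to $P$, and let $\ell=|\zeta|$. Write $|\nabla W_j|^2=|\partial_\ell W_j|^2+e_j$, where $\partial_\ell$ is the unit radial derivative in $P$. We claim that, along a subsequence,
\begin{equation}\label{eq:nonradial}
\int\la z\ra^4e_j\longrightarrow0 .
\end{equation}
The contribution of the derivatives along $P^\perp$ tends to zero by~\eqref{eq:moments} and the Cauchy--Schwarz inequality. The rest of $e_j$ is the angular energy in $P$, which vanishes in cases (a) and (b).

In case (c) the angular energy is $2r^{-2}a_j^2$, where $a_j=a(\cdot+R_jb)$. A subsequence of $W_j$ converges weakly and almost everywhere to a map $W=(\alpha(r)\hat x,\nu(r))$. It is a weak solution by~\eqref{eq:translates} and~\eqref{eq:wedge}. Moreover,
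$$\cE(W(\lambda\,\cdot))\le\liminf_j\Theta(R_jb,\lambda^2)\le\cE(U).$$
Lemma~\ref{lemma:cylinder} gives $\alpha\equiv0$, and~\eqref{eq:nonradial} follows by dominated convergence.

It remains to control the radial derivative. After translation,~\eqref{eq:stress} with centre $R_jb$ and $\kappa=1$ reads
$$\int\big(|\nabla W_j|^2\tdiv_\mu Z-2\partial_pZ_q\la\partial_pW_j,\partial_qW_j\ra\big)=\int\la R_j\partial_bW_j,\partial_ZW_j\ra .$$
Take $Z=(\ell^2+2-k)\zeta$. The right side tends to zero by~\eqref{eq:translates} and~\eqref{eq:moments}. The matrix $\partial_pZ_q$ is symmetric and has $\partial_\ell$ as an eigenvector. On the left, the coefficient of $|\partial_\ell W_j|^2$ is
$$-(k-2)^2+\tfrac12(3k-10)\ell^2-\tfrac12\ell^4,$$
which is at most $-1$ for $k=1,3,4$. The other terms are bounded by $C\la z\ra^4e_j$. So~\eqref{eq:nonradial} gives $\cE(W_j)\to0$.
\end{proof}

\begin{thm}\label{thm:soliton}
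There is a conical shrinker of the form~\eqref{eq:ansatz}. Consequently, for every $c>0$ there is a shrinking soliton $(\varphi,cz,c)$ for the isometric flow on the Euclidean $\R^7$ with $T\not\equiv0$ and
$$|\nabla^kT|\le C_k(1+|z|)^{-1-k}\qquad\text{for all }k\ge0 .$$
Every shrinking soliton $(\varphi,cz,c)$ on the Euclidean $\R^7$ with $|T|=o(|z|^{-1})$ is torsion-free.
\end{thm}
\begin{proof}
The map $U$ is a nonconstant shrinker by Propositions~\ref{prop:weak} and~\ref{prop:smooth}. Let $u(z,t)=U(z/\sqrt{-t})$, and fix a unit vector $b$.

We use the following form of $\varepsilon$-regularity (compare~\cite{Str}). There is $\varepsilon_0>0$ such that, if
\begin{equation}\label{eq:small}
\lambda^{-5}\int_{B_\lambda(z)}|\nabla u(\cdot,t)|^2\,dz'\le\varepsilon_0\qquad\text{for }|z-b|\le\delta,\quad-\delta^2\le t<0,\quad0<\lambda\le\delta,
\end{equation}
then $|\nabla u|$ is bounded on $B_{\delta/2}(b)\times[-\delta^2/4,0)$. Indeed, otherwise point-picking gives a backward parabolic cylinder of small radius $\lambda$ on which $|\nabla u|\le2/\lambda$, with $|\nabla u|=1/\lambda$ at its vertex. Since $(\partial_t-\Delta)|\nabla u|^2\le2|\nabla u|^4$, the mean value inequality then contradicts~\eqref{eq:small}.

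Let $\delta\le1/R$ and put $R'=(-t)^{-1/2}\ge R$. By Lemma~\ref{lemma:mono}, the left side of~\eqref{eq:small} is at most
$$C\,\Theta\big(R'z,1+R'^2(t+\lambda^2)\big)\le C\,\Theta\big(Rz,1+R^2(t+\lambda^2)\big),$$
with $C$ universal. By Lemma~\ref{lemma:density} and the continuity of $\Theta$, we obtain~\eqref{eq:small} by choosing $R$ large and then $\delta$ small.

By compactness, $|\nabla u|$ is bounded on $S^6\times[-1,0)$. This says that $|z||\nabla U|$ is bounded, so $U$ is conical. The other statements follow from Lemmas~\ref{lemma:dictionary} and~\ref{lemma:conical} and the formula $T_p=2JD_p\sigma$.
\end{proof}

\begin{rmk}
The map $U$ is $G$-equivariant, and so $|T|$ is $G$-invariant. The $3$-form $\varphi_U$ itself is not $G$-invariant.
\end{rmk}

\section{Type I singularities on compact manifolds}

In this section $U$ is any conical shrinker, and $u$ and $\rho$ are as in Lemma~\ref{lemma:conical}. We realize $u$ as a blow-up limit on an arbitrary compact background.

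It is convenient to remove the constraint $|\sigma|=1$. For a nowhere vanishing section $\sigma$ of $E$, consider the equation
\begin{equation}\label{eq:free}
\partial_t\sigma=\Delta\sigma+N(\sigma),\qquad N(\sigma)=|\sigma|^{-2}\big(|D\sigma|^2\sigma-2\la\sigma,D_p\sigma\ra D_p\sigma\big).
\end{equation}
Substituting $\sigma=e^h\hat\sigma$ with $|\hat\sigma|=1$ shows that~\eqref{eq:free} holds if and only if $\partial_th=\Delta h$ and $\hat\sigma$ solves~\eqref{eq:heat}. So it is enough to solve~\eqref{eq:free} and then normalize.

\subsection{The linearized equation on $\R^7$}

Let $\cP_0=\partial_t-\Delta-N'(u)$ be the linearization of~\eqref{eq:free} at $u$ on the standard $\R^7$. In the similarity variables $\xi=z/\sqrt{-t}$ and $s=-\log(-t)$, we have $(-t)\cP_0=\partial_s-\cL$, where
\begin{align*}
\cL w&=\Delta_\mu w+2A_i\partial_iw+|\nabla U|^2\big(w-2\la U,w\ra U\big)-2\la\partial_iU,w\ra\partial_iU,\\
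A_iw&=\la\partial_iU,w\ra U-\la U,w\ra\partial_iU .
\end{align*}
The matrices $A_i$ are skew-symmetric, and $\tdiv_\mu A=0$ by~\eqref{eq:wedge}. Therefore
\begin{equation}\label{eq:L}
\cL=(\partial_i+A_i)(\partial_i+A_i)-\tfrac12\xi_i(\partial_i+A_i)+\Xi,
\end{equation}
where $\Xi$ is symmetric and $|\Xi|\le C_0\la\xi\ra^{-2}$. Thus $\cL$ is self-adjoint on $L^2$, with form domain $H^1$. It is bounded above and has discrete spectrum. Fix $\gamma\in(0,1)$ such that $-\gamma/2$ is not an eigenvalue.

We use the weighted norms
$$\|w\|_{k,\beta}=\operatorname*{ess\,sup}_{(z,t)}\ \rho^{-\beta}\Big(\sum_{j\le k}\rho^j|\nabla^jw|+\rho^{k+1/2}[\nabla^kw]\Big).$$
Here $[\,\cdot\,]$ is the H\"older seminorm of exponent $\frac12$ on $B_{\rho/2}(z)$ at the fixed time $t$. No regularity in time is imposed, so extension by zero in time preserves these norms.

\begin{prop}\label{prop:linear}
There is a linear operator $\cG$, acting on $\R^8$-valued functions on $\R^7\times(-\infty,0)$, such that
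$$\cP_0\cG F=F,\qquad\|\cG F\|_{2,\gamma}\le C\|F\|_{0,\gamma-2}.$$
If $F=0$ for $t<-\tau$, then $\cG F(\cdot,-\tau)$ is smooth.
\end{prop}
\begin{proof}
Assume $\|F\|_{0,\gamma-2}\le1$. Then $\widetilde F=(-t)F$ satisfies $|\widetilde F|\le e^{-\gamma s/2}\la\xi\ra^{\gamma-2}$. Let $\Pi_+$ be the spectral projection for the finitely many eigenvalues greater than $-\gamma/2$, and let $\Pi_-=1-\Pi_+$. Define $w=\cG F$ by
$$w(s)=\int_{-\infty}^se^{(s-s')\cL}\Pi_-\widetilde F(s')\,ds'-\int_s^\infty e^{(s-s')\cL}\Pi_+\widetilde F(s')\,ds' .$$
Then $(\partial_s-\cL)w=\widetilde F$ and $\|w(s)\|_{L^2}\le Ce^{-\gamma s/2}$. If $F=0$ for $t<-\tau$, then at $t=-\tau$ the function $w$ is a finite sum of eigenfunctions, and so is smooth.

Interior estimates give $|w|\le C_Re^{-\gamma s/2}$ on $|\xi|\le R+1$, for each $R$. Outside this ball we use a barrier. By~\eqref{eq:L} and Kato's inequality,
$$\big(\partial_s-\Delta_\mu-C_0|\xi|^{-2}\big)|w|\le e^{-\gamma s/2}|\xi|^{\gamma-2}$$
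weakly for $|\xi|\ge1$. Put $\Lambda=C_0+8$ and $B=e^{-\gamma s/2}(|\xi|^\gamma-\Lambda|\xi|^{\gamma-2})$. We compute
$$\big(\partial_s-\Delta_\mu-C_0|\xi|^{-2}\big)B=e^{-\gamma s/2}|\xi|^{\gamma-2}\big(\Lambda-\gamma(\gamma+5)-C_0+O(|\xi|^{-2})\big).$$
For large $R$, the last bracket is at least $1$ and $B>0$ on $|\xi|\ge R$. Choose $C_1\ge1$ so that $|w|\le C_1B$ on $R\le|\xi|\le R+1$. Let $h=(|w|-C_1B)_+$ on $|\xi|\ge R$, extended by zero. Testing with $h$ gives
$$\tfrac12\tfrac d{ds}\|h\|_{L^2}^2\le-\|\nabla h\|_{L^2}^2+C_0R^{-2}\|h\|_{L^2}^2\le-\|h\|_{L^2}^2,$$
where the last step holds for large $R$ by the second inequality in~\eqref{eq:gauss}. So $\|h(s)\|_{L^2}\le Ce^{-(s-s')}e^{-\gamma s'/2}$ for all $s'<s$. Letting $s'\to-\infty$ shows that $h=0$.

We have proved that $|w|\le Ce^{-\gamma s/2}\la\xi\ra^\gamma=C\rho^\gamma$. The interior Schauder estimate~\cite{Br} bounds the $L^\infty_tC^{2,1/2}_z$ norm of a solution by its supremum and the $L^\infty_tC^{0,1/2}_z$ norm of the right side on a larger backward cylinder. Applying it at scale $\rho$ completes the proof.
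\end{proof}

\subsection{Construction of the singular flows}

\begin{thm}\label{thm:typeI}
Let $\phir$ be a $\G$-structure on a compact manifold $M^7$, let $\Sigma\subset M$ be finite and nonempty, and let $U$ be a conical shrinker. For every small $\epsilon>0$ and every sufficiently small $\tau>0$, there is a smooth solution $\varphi(t)$, $0\le t<\tau$, of the isometric flow with the following properties.
\begin{enumerate}[(a)]
\item The structure $\varphi(0)$ is homotopic to $\phir$ through isometric $\G$-structures, and equals $\phir$ outside the $\epsilon$-neighbourhood of $\Sigma$. For $1\le q<7$ we have $\|\varphi(0)-\phir\|_{W^{1,q}}^q\le C_q\epsilon^{7-q}$.
\item The torsion satisfies $|T|^2\le C\big(\operatorname{dist}(\cdot,\Sigma)^2+\tau-t\big)^{-1}$, and $\varphi(t)$ converges smoothly on $M\setminus\Sigma$ as $t\to\tau$.
\item At each point of $\Sigma$, the parabolic rescalings of $\varphi(t)$ about time $\tau$ converge to $\varphi_{u(\cdot,t)}$, smoothly on compact subsets of $\R^7\times(-\infty,0)$.
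\end{enumerate}
In particular, the flow has a type I singularity at time $\tau$ whose singular set is $\Sigma$.
\end{thm}
\begin{proof}
We shift time so that $t\in[-\tau,0)$. We write the proof for $\Sigma=\{p\}$. For several points, the local constructions below are made near each point and added, and the estimates are unchanged.

Near $p$, trivialize $E$ by a $\phir$-adapted orthonormal frame, and use the normal coordinates $z$ determined by that frame at $p$. The section $e_0=(1,0)$ corresponds to $\phir$. Set $\rho=(\operatorname{dist}(\cdot,p)^2-t)^{1/2}$. Define the norms $\|\cdot\|_{k,\beta}$ on $M\times[-\tau,0)$ as before, using $D$, with the radii of the balls capped at half the injectivity radius.

\emph{Step 1: an approximate solution.} Since $\pi_6(S^7)=0$, there is a smooth map $\omega\colon\R^7\setminus\{0\}\to S^7$ which equals $u(\cdot,0)$ for $|z|\le\frac12$ and equals $e_0$ for $|z|\ge1$. Let $\chi_0$ be a cutoff function supported in $B_{1/2}$ and equal to one on $B_{1/4}$. For small $|t|$, Lemma~\ref{lemma:conical} shows that $\omega+\chi_0(u-u(\cdot,0))$ does not vanish. Let $\hat u$ be its normalization, which equals $u$ on $B_{1/4}$.

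For $t<0$, the map $\hat u(\cdot,t)$ extends to a map $S^7\to S^7$. By changing $\omega$ in $\frac12<|z|<1$, we arrange that its degree is zero. Define $\sigma_*(z,t)=\hat u(z/\epsilon,t/\epsilon^2)$ on $B_\epsilon(p)$, and $\sigma_*=e_0$ elsewhere. In Steps 1 to 3, constants may depend on $\epsilon$ but not on $\tau$.

The section $\sigma=\sigma_*+w$ solves~\eqref{eq:free} if and only if
\begin{equation}\label{eq:w}
\cP w=\cR+\cN(w),
\end{equation}
where
$$\cP=\partial_t-\Delta-N'(\sigma_*),\qquad\cR=\Delta\sigma_*+N(\sigma_*)-\partial_t\sigma_*,\qquad\cN(w)=N(\sigma_*+w)-N(\sigma_*)-N'(\sigma_*)w .$$
In our coordinates $g_{ij}=\delta_{ij}+O(|z|^2)$, and the connection coefficients are smooth. Near $p$ we have $\sigma_*=u$, which solves the Euclidean equation. Away from $p$, the section $\sigma_*$ is smooth up to $t=0$. By Lemma~\ref{lemma:conical}, it follows that $\|\cR\|_{0,-1}\le C$. Since $\gamma<1$, we get
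\begin{equation}\label{eq:error}
\|\cR\|_{0,\gamma-2}\le C_* .
\end{equation}
The expression $N(\sigma)$ is smooth in $\sigma\ne0$ and quadratic in $D\sigma$. So if $\|w\|_{1,0}$ and $\|w'\|_{1,0}$ are at most $\frac12$, then
\begin{equation}\label{eq:quadratic}
\|\cN(w)-\cN(w')\|_{0,\gamma-2}\le C\big(\|w\|_{1,0}+\|w'\|_{1,0}\big)\|w-w'\|_{1,\gamma}.
\end{equation}

\emph{Step 2: an approximate inverse.} Let $\delta$ be small, with $\sqrt\delta<\epsilon/4$, and let $\tau\le\delta^2$. Dependence of constants on $\delta$ is indicated by a subscript. Choose three cutoff functions centred at $p$:
\begin{itemize}
\item $\eta=1$ on $B_\delta$, with support in $B_{2\delta}$ and $|\nabla^k\eta|\le C_k\delta^{-k}$;
\item $\chi_1=1$ on $B_{2\delta}$, with support in $B_{\sqrt\delta}$ and $|\nabla^k\chi_1|\le C_k|z|^{-k}/|\log\delta|$ for $k\ge1$;
\item $\chi_2=0$ on $B_{\delta/2}$, and $\chi_2=1$ outside $B_\delta$.
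\end{itemize}
Abbreviate $\|F\|=\|F\|_{0,\gamma-2}$. Given $F$ on $M\times[-\tau,0)$, extend $\eta F$ by zero to $\R^7\times(-\infty,0)$, and put
$$w_1=\cG(\eta F),\qquad w_2(t)=\int_{-\tau}^te^{(t-t')\Delta}\big((1-\eta)F(t')\big)\,dt',\qquad\cS F=\chi_1w_1+\chi_2w_2 .$$
Proposition~\ref{prop:linear} gives $\|w_1\|_{2,\gamma}\le C\|F\|$. For $0<t\le1$, the heat semigroup $e^{t\Delta}$ of $D$ maps $L^\infty$ to $C^{1,1/2}$ with norm at most $Ct^{-3/4}$. Hence $\sup_t\|w_2\|_{C^{1,1/2}}\le C_\delta\tau^{1/4}\|F\|$. Since $\rho\le2\sqrt\delta$ on the support of $\chi_1$, we obtain
\begin{equation}\label{eq:S}
\|\cS F\|_{1,\gamma}\le(C+C_\delta\tau^{1/4})\|F\|,\qquad\|\cS F\|_{1,0}\le(C\delta^{\gamma/2}+C_\delta\tau^{1/4})\|F\| .
\end{equation}
Next we compute
$$\cP\cS F-F=(\cP-\cP_0)(\chi_1w_1)+[\cP_0,\chi_1]w_1-[\Delta,\chi_2]w_2-N'(\sigma_*)(\chi_2w_2).$$
On the support of $\chi_1$, the coefficient of $\nabla^j$ in $\cP-\cP_0$ is $O(\rho^{j-1})$ for $j=0,1,2$, with the corresponding bounds on derivatives. The first term therefore has norm at most $C\sqrt\delta\,\|F\|$. Each part of the second term contains a derivative of $\chi_1$. The last two terms are of first order in $w_2$ and vanish on $B_{\delta/2}$. Thus
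\begin{equation}\label{eq:parametrix}
\|\cP\cS F-F\|\le\big(C\sqrt\delta+C|\log\delta|^{-1}+C_\delta\tau^{1/4}\big)\|F\| .
\end{equation}

\emph{Step 3: the fixed point.} The section $w=\cS F$ solves~\eqref{eq:w} if
$$F=\cR+\cN(\cS F)+(F-\cP\cS F).$$
Choose $\delta$ small, and then $\tau$ small. By~\eqref{eq:quadratic}, \eqref{eq:S} and~\eqref{eq:parametrix}, on the ball $\|F\|\le2C_*$ we have $\|\cS F\|_{1,0}\le\frac12$, and the right side is $\frac12$-Lipschitz in $F$. By~\eqref{eq:error} it maps this ball to itself. Its fixed point gives a solution $\sigma=\sigma_*+w$ of~\eqref{eq:free} with
\begin{equation}\label{eq:final}
|w|+\rho|Dw|\le\min\{\tfrac12,C\rho^\gamma\}.
\end{equation}
The initial value $w(-\tau)=\chi_1w_1(-\tau)$ is smooth by Proposition~\ref{prop:linear}, and is supported in $B_\epsilon(p)$. By parabolic regularity, $\sigma$ is smooth on $M\times[-\tau,0)$. Put $\hat\sigma=\sigma/|\sigma|$. By Lemma~\ref{lemma:dictionary}, $\varphi=\varphi_{\hat\sigma}$ solves the isometric flow.

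\emph{Step 4: the conclusions.} At $t=-\tau$, the section $\hat\sigma$ equals $e_0$ outside $B_\epsilon(p)$. It is homotopic to $\sigma_*$ by~\eqref{eq:final}, and hence to $e_0$ by the choice of degree. On $B_\epsilon(p)$, the scaling in the definition of $\sigma_*$ and~\eqref{eq:final} give $|D\hat\sigma|\le C/|z|$, with $C$ independent of $\epsilon$. Integrating proves (a).

By~\eqref{eq:final} we have $|T|=2|D\hat\sigma|\le C/\rho$. Interior estimates then give (b).

Finally,~\eqref{eq:final} shows that $\hat\sigma(\lambda z,\lambda^2t)=u(z,t)+O(\lambda^\gamma)$ on compact subsets of $\R^7\times(-\infty,0)$, with locally bounded gradients. Interior estimates make this convergence smooth. The rescalings of $\phir$ converge to the standard $\G$-structure, which proves (c). Since $U$ is nonconstant, the torsion is unbounded near $p$.
\end{proof}

The structure $\phir$ was arbitrary, and a conical shrinker exists by Theorem~\ref{thm:soliton}. Letting $\epsilon\to0$ gives the following.

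\begin{cor}\label{cor:dense}
Let $M^7$ be compact. In every homotopy class of isometric $\G$-structures on $M$, the smooth initial data for which the isometric flow has a finite-time type I singularity are dense in the $W^{1,q}$ topology, for each $1\le q<7$.
\end{cor}

\begin{rmk}\label{rmk:sharp}
The corollary fails for $q\ge7$ whenever the class contains a torsion-free structure. The entropy of~\cite{DGK} is the supremum, over a bounded interval of times $t$, of $t$ times the convolution of $|T|^2$ with the heat kernel. By H\"older's inequality it is at most $C\|T\|_{L^7}^2$. It is proved in~\cite[Section 5]{DGK} that the flow exists for all time if the initial entropy is small. So no singularity forms from data which are $W^{1,7}$-close to a torsion-free structure.
\end{rmk}

\end{document}
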